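\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem}

\newcommand{\I}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\Prob}{\mathrm P}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arctanh}{arctanh}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp Thresholds for Learning Local Dependence in Ordered Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
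\maketitle

\begin{abstract}
When variables are ordered in time or space, each may depend on its own number of
immediate predecessors. These numbers are the row bandwidths of the inverse Cholesky
factor of the covariance matrix. For $p$ Gaussian variables with bandwidths at most $K$,
existing recovery guarantees need a sample size $n$ of order $K\log p$ and a restriction
on the condition number. We find the exact first-order threshold for recovery, for every
$n$ and every $K\le p/2$, with no restriction on conditioning. With $\nu=n-K\ge1$, and
with signal strength measured by Fisher's transform of a partial correlation, it is
\[
 \arccosh\big[\{p\min(K,\nu)\}^{1/\nu}\big]+\arccosh\big[p^{1/(\nu+1)}\big].
\]
Above this level a least-squares procedure, which knows neither $K$ nor the signal
strength, recovers every bandwidth, and it recovers the signed support if all entries
of the band are this strong. Below it, the worst-case error probability of every method
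tends to one. The same procedure satisfies an element-wise error bound once $n$ is of
order $K+\log p$. For well-conditioned matrices whose band entries are all strong, the
setting of Yu and Bien (2017), it attains the threshold for that class, which we show to be
$\sqrt{8\log p/n}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Measurements taken along a time axis or a chromosome tend to depend on their near
neighbors, and the range of this dependence can change from one position to the next.
Let $X\sim N(0,\Sigma)$ be a $p$-vector and write $\Omega=\Sigma^{-1}=L^TL$, where $L$ is
lower triangular with positive diagonal. The \emph{bandwidth} $K_r$ of row $r$ is the
distance from the diagonal to the leftmost non-zero entry of that row, so that
\begin{equation}\label{eq:model}
 L_{rr}X_r=-\sum_{j=r-K_r}^{r-1}L_{rj}X_j+\varepsilon_r,\qquad r=1,\dots,p,
\end{equation}
with independent standard normal $\varepsilon_r$. This paper asks when $K_1,\dots,K_p$ and
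the signs of the entries of $L$ can be recovered from $n$ observations of $X$.

Much of the literature assumes one bandwidth common to all rows. Estimation in that case
is studied by \citet{BL08}, and selection of the bandwidth by \citet{AGL14}, \citet{WD14}
and \citet{LL20}. For row-specific bandwidths, \citet{LRZ08} introduce the nested lasso,
and \citet{V10} proves oracle inequalities in Kullback--Leibler loss.
\citet{LR20} obtain minimax rates when the entries of the factor decay away from the
diagonal. These results do not address exact recovery of $p$ different bandwidths.

That question is the subject of the main theorem of \citet[Theorem~3]{YB17}. Their convex
estimator does not overestimate any bandwidth, has element-wise error of order
$\sqrt{\log p/n}$ times a factor depending on $\Sigma$, and recovers the signed support
when every entry in the band exceeds this error. They assume an irrepresentable condition,
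bounded singular values and $n\gtrsim K\log p$, where $K=\max_rK_r$. The best subsequent
result known to us is that of \citet[Theorem~3.1]{LL23}, whose Bayesian procedure selects all
bandwidths consistently with no irrepresentable condition. It requires
$n\gtrsim K\log p$, a condition number that is $o(n/\log p)$, and
$L_{rj}^2>C\lambda_{\max}(\Omega)\log p/n$ for all non-zero off-diagonal entries, with
$C\ge80$. For general sparse graphs, guarantees free of the condition number are given by
\citet{MVL20} and \citet{DKY25}. They need a sample size at least of the order of the degree
times $\log p$ and do not identify leading constants.

In this paper we give an estimator with all three properties proved by \citet{YB17}, under
Gaussianity alone and with $K\log p$ replaced by $K+\log p$
(Theorems~\ref{thm:row} and~\ref{thm:matrix}). Bandwidth recovery needs a signal condition
on only one entry per row. We then show that this condition is optimal, including its
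constant, over the whole range of sample sizes (Theorem~\ref{thm:sharp}). For example,
if the relevant partial correlations exceed a fixed $\rho=\tanh z$ in absolute value, the
necessary and sufficient sample size is
\[
 n=K+\{1+o(1)\}\frac{\log p}{\log\cosh(z/2)} .
\]
Theorem~\ref{thm:cond} gives the sharp constants for well-conditioned matrices.

The estimator is assembled from classical parts. Testing the order of dependence through
partial correlations goes back to \citet{G62}, backward testing of nested models to
\citet{A62}, and \citet{WD14} use tests of partial autocorrelations for banding. Our last
step is a variant of the confidence-interval form of Lepski's method
\citep{L90,GN97}. What is needed here is a calibration that loses nothing to first order.
The main new tool is in the lower bound. We show that the problem with parameters
$(n+1,p+1,K+1)$ is at least as hard as the problem with parameters $(n,p,K)$, with no loss
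in signal strength (Lemma~\ref{lem:shift}). This removes a degree of freedom from all rows
at once, although their neighborhoods overlap.

Throughout, $p\ge3$ and $\I_r=\{r-K_r,\dots,r-1\}$. We call $r-K_r$ the \emph{edge} of
row $r$ when $K_r\ge1$. The data matrix $\bX\in\mathbb R^{n\times p}$ has columns $\bX_j$.
We write $\norm{\cdot}$ for the Euclidean norm, $\norm{\cdot}_\infty$ for the largest
absolute entry of a matrix, and $a\sim b$ when $a/b\to1$. In asymptotic statements
$p\to\infty$, and the other parameters may depend on $p$ unless they are called fixed.
Finally,
\[
 \psi_\nu(x)=\arccosh(x^{1/\nu}),\qquad x\ge1,
\]
which is close to $\sqrt{2\log x/\nu}$ when $\log x$ is small compared with $\nu$.

\section{Estimator}\label{sec:estimator}

The only input is an error level $\delta\in(0,1)$. Set
\[
 h=2(1+\log p),\qquad \ell=\lceil\log p\rceil,\qquad t=\log(2p^3/\delta).
\]
Rows are estimated separately, so we fix $r$ and put $\bar k=\min(r,n)-1$. For
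$0\le k\le\bar k$, regress $\bX_r$ on $\bX_{r-k},\dots,\bX_{r-1}$ by least squares. Let
$\hat a^{(k)}_j$ be the coefficient of $\bX_j$, let $R_k$ be the residual sum of squares,
and let $G_k$ be the Gram matrix of the regressors. Almost surely $R_k>0$ and $G_k$ is
invertible. The evidence for lag $k\ge1$ is
\[
 \Lambda_k=(R_{k-1}/R_k)^{(n-k)/2}.
\]

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item (Anchor.) Let $A$ be the largest $k\in\{1,\dots,\bar k-\ell+1\}$ such that
\begin{equation}\label{eq:anchor}
 \Lambda_k\Lambda_{k+1}\cdots\Lambda_{k+\ell-1}>(2^\ell p^2/\delta)^2,
\end{equation}
and let $A=1$ if there is none.

\item (Scan.) Let $\tilde K$ be the largest $k\in\{A,\dots,\bar k\}$ such that
\begin{equation}\label{eq:scan}
 \Lambda_k>hp\min(k-A+1,\,n-k)/\delta,
\end{equation}
and let $\tilde K=0$ if there is none.

\item (Fit and clip.) For $r-k\le j<r$, define the closed intervals
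\[
 C_{jk}=\hat a^{(k)}_j\pm\big\{(e^{2t/(n-k)}-1)R_k(G_k^{-1})_{jj}\big\}^{1/2},
 \qquad D_k=\frac{\sqrt{n-k}\pm2\sqrt t}{\sqrt{R_k}} .
\]
Start from $\tilde d=\{(n-\tilde K)/R_{\tilde K}\}^{1/2}$, with
$\tilde a_j=\hat a_j^{(\tilde K)}$ for $r-\tilde K\le j<r$ and $\tilde a_j=0$ otherwise.
For $k=\tilde K+1,\dots,\bar k$ in turn, replace $\tilde d$ by the nearest point of $D_k$,
and replace $\tilde a_j$ by the nearest point of $C_{jk}$ for each $r-k\le j<r$.
Return $\hat L_{rr}=\tilde d$ and $\hat L_{rj}=-\tilde d\,\tilde a_j$ for $j<r$.
\end{enumerate}

We write $\hat K_r$ for the bandwidth of row $r$ of $\hat L$. The scan does the main work.
The anchor lowers its cutoff near lags that are clearly present, which is needed only for
the first part of Theorem~\ref{thm:cond}. Clipping controls the bias when the scan stops
short of the true edge. Since $\tilde d$ stays positive, $\hat\Omega=\hat L^T\hat L$ is
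symmetric and positive definite.

\section{Computation}\label{sec:computation}

The regressions for one row are nested. A single QR decomposition of
$(\bX_{r-1},\dots,\bX_{r-\bar k},\bX_r)$, followed by inversion of its triangular factor,
therefore yields all the $R_k$, $\hat a^{(k)}_j$ and $(G_k^{-1})_{jj}$ through partial
sums. The total cost is $O(pn\min(n,p)^2)$ arithmetic operations, and the rows can be
processed in parallel.

\section{Statistical Properties}\label{sec:theory}

We refer to two assumptions. The first is in force throughout, and the second is used only
where stated.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} \emph{Gaussian sample}: the rows of $\bX$ are independent draws from
$N(0,\Sigma)$, with $\Sigma$ positive definite.
\item\label{A2} \emph{Bounded singular values}: the singular values of $L$ lie in
$[\kappa^{-1},\kappa]$.
\end{enumerate}

For $j\in\I_r$, let $\rho_{rj}$ be the partial correlation of $X_r$ and $X_j$ given
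$X_{\I_r\setminus\{j\}}$. The \emph{signal strength} of the entry $(r,j)$ is
$z_{rj}=\arctanh|\rho_{rj}|$. It does not depend on the units of the variables, and
\eqref{eq:model} gives
\begin{equation}\label{eq:signal}
 \sinh z_{rj}=\frac{|L_{rj}|}{\sqrt{\omega_{rj}}},\qquad
 \omega_{rj}=\big[(\Sigma_{\I_r\I_r})^{-1}\big]_{jj}
 =\frac1{\Var(X_j\mid X_{\I_r\setminus\{j\}})}.
\end{equation}
Under \ref{A2} we have $\kappa^{-2}\le\omega_{rj}\le\kappa^2$, so a lower bound on $z_{rj}$
is then a usual $\beta_{\min}$ condition.

\subsection{Row-Specific Results}

The first theorem is non-asymptotic and holds for every covariance matrix.

\begin{theorem}\label{thm:row}
Fix a row $r$ with $\nu_r=n-K_r\ge1$. If $K_r\ge1$, let
\[
 \tau_r=\psi_{\nu_r}\big(hp\min(K_r,\nu_r)/\delta\big)+\psi_{\nu_r+1}(p/\delta).
\]
With probability at least $1-4\delta/p$, the following hold.
\begin{enumerate}
\item $\hat K_r\le K_r$.
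\item If $n\ge K_r+64t$, then
$|\hat L_{rj}-L_{rj}|\le10\sqrt{\Omega_{jj}\,t/(n-K_r)}$ for all $j$.
\item If $K_r\ge1$ and $z_{r,r-K_r}\ge\tau_r$, then $\hat K_r=K_r$, and
$\sign\hat L_{rj}=\sign L_{rj}$ for every $j\in\I_r$ with $z_{rj}\ge\tau_r$.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix~\ref{app:row}. \end{proof}

The first term of $\tau_r$ is the height that the noise can reach at lags beyond the edge.
The second is the amount by which noise can depress the statistic at the edge. Entries in
the interior of the band play no part in bandwidth recovery, and they may be zero.

\subsection{Matrix Bandwidth Recovery Result}

For comparison with \citet[Theorem~3]{YB17}, we state the matrix version in their terms.

\begin{theorem}\label{thm:matrix}
Assume \ref{A2}, take $\delta=1/p$, and let $K=\max_rK_r$. Suppose that
$n\ge K+64\log(2p^4)$, and put $\lambda=\kappa\sqrt{\log(2p^4)/(n-K)}$. With probability
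at least $1-4/p$, the following hold.
\begin{enumerate}
\item $\hat K_r\le K_r$ for all $r$.
\item $\norm{\hat L-L}_\infty\le10\lambda$.
\item If $|L_{r,r-K_r}|\ge3\lambda$ whenever $K_r\ge1$, then $\hat K_r=K_r$ for all $r$. If
$|L_{rj}|\ge3\lambda$ for all $r$ and all $j\in\I_r$, then $\sign\hat L=\sign L$ entry by
entry.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix~\ref{app:matrix}. \end{proof}

There is no irrepresentable condition, and the sample size requirement is additive in $K$
and $\log p$ and free of $\kappa$. The error bound of \citet{YB17} contains the largest
absolute row sum of the matrices $(\Sigma_{\I_r\I_r})^{-1}$, which \ref{A2} bounds only by
$\kappa^2\sqrt K$. No such factor appears here.

\subsection{The Recovery Threshold}

Let $\cE(p,K,z)$ be the class of $p\times p$ positive definite matrices $\Sigma$ with
$\max_rK_r\le K$ and $z_{r,r-K_r}>z$ whenever $K_r\ge1$. Let
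$\cF(p,K,z)\subset\cE(p,K,z)$ be the subclass in which $z_{rj}>z$ for all $r$ and all
$j\in\I_r$. Thus $\cE$ constrains the edges only, and $\cF$ constrains the full band. A
subscript $\kappa$ means that \ref{A2} is imposed as well.

We call a sequence $z^\circ$ a \emph{sharp threshold} for one of these families if, for
every fixed $\epsilon\in(0,1)$, both of the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $z\ge(1+\epsilon)z^\circ$, the estimator of Section~\ref{sec:estimator} with
$\delta=1/\log p$ recovers $(K_1,\dots,K_p)$ with probability tending to one, uniformly
over the class. For $\cF$ and $\cF_\kappa$ it also recovers $\sign L$.
\item If $z\le(1-\epsilon)z^\circ$, then for any estimator of $(K_1,\dots,K_p)$, even one
that knows the class, the supremum of the error probability over the class tends to one.
\end{enumerate}
Since $\sign L$ determines the bandwidths, (ii) also rules out signed support recovery.
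The following is our main result.

\begin{theorem}\label{thm:sharp}
Let $p\to\infty$, and let $n\ge1$ and $1\le K\le p/2$ be arbitrary sequences.
\begin{enumerate}
\item If $\nu=n-K\ge1$, then
\begin{equation}\label{eq:zstar}
 z^*(n,p,K)=\psi_\nu\big(p\min(K,\nu)\big)+\psi_{\nu+1}(p)
\end{equation}
is a sharp threshold for both $\cE(p,K,z)$ and $\cF(p,K,z)$. Statement (i) holds
also for $K>p/2$.
\item If $n\le K$, the conclusion of (ii) holds for both families and every sequence $z$.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix~\ref{app:sharp}. \end{proof}

No relation between $\nu$ and $\log p$ is assumed, and $\nu=1$ is allowed. Solving for $n$
gives the sample complexity.

\begin{corollary}\label{cor:n}
Let $1\le K\le p/2$, and define
\[
 \nu^*=\begin{cases}
 \log p\,/\log\cosh(z/2)&\text{if $z>0$ is fixed},\\[2pt]
 z^{-2}\big[\sqrt{2\log\{p\min(K,z^{-2})\}}+\sqrt{2\log p}\,\big]^2&\text{if $z\to0$}.
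 \end{cases}
\]
For $\cE(p,K,z)$ and $\cF(p,K,z)$ and fixed $\epsilon\in(0,1)$, the conclusion of (i) holds
if $n\ge K+(1+\epsilon)\nu^*$, and the conclusion of (ii) holds if
$n\le K+(1-\epsilon)\nu^*$.
\end{corollary}
\begin{proof} See Appendix~\ref{app:sharp}. \end{proof}

\subsubsection{Connections to variable selection}

If $\nu/\log p\to\infty$, then with $M=\min(K,\nu)$,
\[
 z^*\sim\frac{\sqrt{2\log(pM)}+\sqrt{2\log p}}{\sqrt\nu}.
\]
This has the form of the threshold for locating $p$ signals among $pM$ null coordinates in
the Gaussian sequence model with noise level $\nu^{-1/2}$ \citep{BNST18}. In this regime
$\nu(z^*)^2/\log p$ lies asymptotically between $8$ and $(2+\sqrt2)^2<11.7$. The conditions
of \citet{LL23} imply $K=o(n)$, $\log p=o(n)$ and $\sinh^2z_{rj}>80\log p/n$, so they lie
strictly inside the region of recovery. When $\nu=O(\log p)$ the Gaussian approximation
no longer gives the right constant, and the hyperbolic form \eqref{eq:zstar} is needed.

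\subsection{Well-Conditioned Matrices}

The lower bound in Theorem~\ref{thm:sharp} uses badly conditioned matrices, so it is natural
to ask what changes under \ref{A2}.

\begin{theorem}\label{thm:cond}
Fix $\kappa>1$, and let $p\to\infty$ and $n/\log p\to\infty$.
\begin{enumerate}
\item For any sequence $K\ge1$, $\sqrt{8\log p/n}$ is a sharp threshold for
$\cF_\kappa(p,K,z)$.
\item If $1\le K\le p/2$ and $K=o(n)$, then
$\{\sqrt{2\log(pK)}+\sqrt{2\log p}\}/\sqrt n$ is a sharp threshold for
$\cE_\kappa(p,K,z)$.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix~\ref{app:cond}. \end{proof}

\begin{remark}
The class $\cF_\kappa$ is the setting of the support recovery result of \citet{YB17}, without
their irrepresentable condition. Its threshold does not involve $K$, for two reasons. All its
bandwidths are automatically at most $\kappa^4/z^2$, and omitting many entries of a band
leaves a large signal, which the anchor detects. The matrices used for the lower bound
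are block diagonal, with $2\times2$ blocks tending to the identity. They satisfy the
irrepresentable condition for any fixed constant $\alpha<1$, so adding that condition would
not lower the threshold.
\end{remark}

\section{Conclusion}

We have determined the first-order threshold for exact recovery of local dependence in
ordered Gaussian data. One estimator attains it for all four families considered, without
knowledge of the bandwidths, the signal strength or the condition number. Our upper bounds
concern this estimator, and we make no claim about the convex estimator of \citet{YB17}.
The lower bound in Theorem~\ref{thm:sharp} assumes $K\le p/2$, so that a fixed fraction of
the rows can have bandwidth $K$. We have not found the sharp threshold for $\cE_\kappa$ when $K$ is of order $n$ or
larger, or for either well-conditioned family when $n=O(\log p)$. In those cases it may
depend on $\kappa$.

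\appendix

\section{Preliminary Bounds}\label{app:prelim}

The function $y\mapsto\arccosh(e^y)$ is the inverse of $\log\cosh$ on $[0,\infty)$. It is
therefore increasing and concave, vanishes at $0$, and is asymptotic to $\sqrt{2y}$ there.
Consequently $\psi_\nu(x)$ increases with $\log x/\nu$, it satisfies
$\psi_\nu(x)\sim\sqrt{2\log x/\nu}$ when $\log x=o(\nu)$, and
\begin{equation}\label{eq:psi}
 \psi_\nu(xy)\le\psi_\nu(x)+\psi_\nu(y),\qquad
 \psi_\nu(x^{1+\epsilon})\le(1+\epsilon)\psi_\nu(x),\qquad
 \psi_\nu(x^{1-\epsilon})\ge(1-\epsilon)\psi_\nu(x).
\end{equation}

Let $\chi_m$ be the norm of a standard normal $m$-vector. Gaussian concentration
\citep[Theorem~5.6]{BLM13} gives $\Prob(|\chi_m-\mathrm E\chi_m|>\sqrt{2t})\le2e^{-t}$, and
$|\mathrm E\chi_m-\sqrt m|\le1$. Since $t\ge3$,
\begin{equation}\label{eq:chi}
 \Prob(|\chi_m-\sqrt m|>2\sqrt t)\le2e^{-t}=\delta/p^3 .
\end{equation}

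Sample correlations are uncentered throughout. A sample partial correlation given $k$
variables, computed from $n$ observations, has the law of the sample correlation of $n-k$
Gaussian pairs whose correlation is the population partial correlation
\citep[Section~4.3]{A03}.

\begin{lemma}\label{lem:tail}
Let $\nu\ge1$.
\begin{enumerate}[label=(\alph*)]
\item If $g\sim N(0,1)$ is independent of $\chi_\nu$, then
$\Prob\{|g|/\chi_\nu>\sinh\psi_\nu(x)\}\le1/x$ for $x\ge1$.
\item Let $\tanh\hat z$ be the sample correlation of $\nu+1$ Gaussian pairs with correlation
$\tanh z$. If $u\ge0$ and $z\ge u+\psi_{\nu+1}(x)$, then $\Prob(\hat z\le u)\le1/(2x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $W_m$ has density proportional to $(\cosh y)^{-m}$ on $\mathbb R$. For $v,y\ge0$ we
have $\cosh(v+y)\ge\cosh v\cosh y$, and hence
\begin{equation}\label{eq:W}
 \Prob(W_m\ge v)\le\tfrac12(\cosh v)^{-m}.
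\end{equation}
The density of $g/\chi_\nu$ is proportional to $(1+y^2)^{-(\nu+1)/2}$. So
$\arcsinh(g/\chi_\nu)$ has the law of $W_\nu$, which proves (a).

For (b), scale the two samples $U,V\in\mathbb R^{\nu+1}$ to have unit population variance.
The variables $S_\pm=\norm{U\pm V}^2$ are independent, with laws
$2(1\pm\tanh z)\chi^2_{\nu+1}$. Thus $\frac12\log(S_+/S_-)-z$ is half the logarithm of an
$F_{\nu+1,\nu+1}$ variable, and a change of variables shows that it has the law of
$W_{\nu+1}$. Moreover,
\[
 \tanh\Big(\tfrac12\log\frac{S_+}{S_-}\Big)=\frac{2U^TV}{\norm U^2+\norm V^2}
 \le\max(\tanh\hat z,0).
\]
Therefore $\Prob(\hat z\le u)\le\Prob(W_{\nu+1}\le u-z)$, and \eqref{eq:W} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:row}}\label{app:row}

Write $\nu=\nu_r$ and $a_{rj}=-L_{rj}/L_{rr}$. For $k\ge K_r$, conditionally on
$\bX_1,\dots,\bX_{r-1}$, the regression on $k$ lags is a correctly specified Gaussian linear
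model with coefficients $a_{rj}$ and noise variance $L_{rr}^{-2}$. In an orthonormal basis
adapted to the nested spans of the regressors,
\[
 L_{rr}^2R_k=g_{k+1}^2+\dots+g_n^2,\qquad K_r\le k\le\bar k,
\]
with independent standard normal $g_i$. The successive ratios of these sums are independent
beta variables. So the $\Lambda_k$ with $k>K_r$ are independent, and
Lemma~\ref{lem:tail}(a) gives $\Prob(\Lambda_k>x)\le1/x$. In particular
$\mathrm E\Lambda_k^{1/2}\le2$. We define three events, each of which fails with probability
at most $\delta/p$.

\begin{itemize}
\item $E_1$: inequality \eqref{eq:anchor} holds for no $k>K_r$. By Markov's inequality for
the square root of the product, each such $k$ contributes at most $\delta/p^2$.

\item $E_2$: $\Lambda_k\le hp\min(k-K_r,n-k)/\delta$ for all $K_r<k\le\bar k$. The bound on the
failure probability follows from $\sum_k\{(k-K_r)^{-1}+(n-k)^{-1}\}\le h$.

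\item $E_3$: for all $K_r\le k\le\bar k$ we have $L_{rr}\in D_k$ and $a_{rj}\in C_{jk}$ for
$r-k\le j<r$, and also
\begin{equation}\label{eq:gram}
 \{\omega_{rj}/(G_{K_r}^{-1})_{jj}\}^{1/2}\ge\sqrt\nu-2\sqrt t\qquad(j\in\I_r).
\end{equation}
Here $L_{rr}\sqrt{R_k}$ has the law of $\chi_{n-k}$, the ratio
$(\hat a^{(k)}_j-a_{rj})/\{R_k(G_k^{-1})_{jj}\}^{1/2}$ has the law of $g/\chi_{n-k}$, and the
left side of \eqref{eq:gram} has the law of $\chi_{\nu+1}$. By \eqref{eq:chi} and
Lemma~\ref{lem:tail}(a), each requirement fails with probability at most $\delta/p^3$.
There are at most $p(p+1)/2+p\le p^2$ of them.
\end{itemize}
We work on $E_1\cap E_2\cap E_3$.

\subsection{Proof of Property 1}

On $E_1$ we have $A\le\max(K_r,1)$, so $k-A+1\ge k-K_r$. By $E_2$, no $k>K_r$ satisfies
\eqref{eq:scan}, and so $\tilde K\le K_r$. If $j<r-K_r$, then $\tilde a_j$ starts at zero and is
projected only onto intervals $C_{jk}$ with $k>K_r$. These contain $a_{rj}=0$, so $\tilde a_j$
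remains zero.

\subsection{Proof of Property 2}

After stage $k=K_r$ of Step 3, or at its start if $\tilde K=K_r$, we have
$\tilde d\in D_{K_r}$ and $\tilde a_j\in C_{jK_r}$ for $j\in\I_r$. All later projections are
onto intervals containing the true values, and cannot increase the errors. The final errors are
therefore at most the lengths of $D_{K_r}$ and $C_{jK_r}$.

Put $\eta=\sqrt{t/\nu}\le1/8$, so that $(e^{2\eta^2}-1)^{1/2}\le1.43\,\eta$. On $E_3$, the
quantity $L_{rr}\sqrt{R_{K_r}/\nu}$ lies in $[3/4,5/4]$, and
$(G_{K_r}^{-1})_{jj}^{1/2}\le\frac43\sqrt{\omega_{rj}/\nu}$. Hence
\[
 |\tilde d-L_{rr}|\le\tfrac{16}3\eta L_{rr}\le\tfrac23L_{rr},\qquad
 |\tilde a_j-a_{rj}|\le5\eta\sqrt{\omega_{rj}}/L_{rr}.
\]
The first bound settles the diagonal, since $L_{rr}^2\le\Omega_{rr}$. For $j\in\I_r$,
\[
 |\hat L_{rj}-L_{rj}|\le\tilde d\,|\tilde a_j-a_{rj}|+|a_{rj}|\,|\tilde d-L_{rr}|
 \le\tfrac{25}3\eta\sqrt{\omega_{rj}}+\tfrac{16}3\eta|L_{rj}|
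 \le10\eta(\omega_{rj}+L_{rj}^2)^{1/2}.
\]
By \eqref{eq:model}, $\omega_{rj}+L_{rj}^2$ is the reciprocal of the variance of $X_j$ given
$X_r$ and $X_{\I_r\setminus\{j\}}$. Further conditioning can only reduce this variance, so
$\omega_{rj}+L_{rj}^2\le\Omega_{jj}$. All remaining entries are estimated exactly by
Property 1.

\subsection{Proof of Property 3}

For $j\in\I_r$, let $\tanh\hat z_j$ be the sample partial correlation of $X_r$ and $X_j$ given
$X_{\I_r\setminus\{j\}}$, multiplied by $\sign a_{rj}$. Lemma~\ref{lem:tail}(b) applies to
$\hat z_j$ when $a_{rj}\ne0$. The coefficient $\hat a_j^{(K_r)}$ has the correct sign when
$\hat z_j>0$, and $\Lambda_{K_r}=(\cosh\hat z_{r-K_r})^\nu$.

Let $u$ be the first term of $\tau_r$. The lemma gives
$\Prob(\hat z_{r-K_r}\le u)\le\delta/(2p)$. By \eqref{eq:psi},
$\tau_r\ge\psi_{\nu+1}(p^2/\delta)$, so $\Prob(\hat z_j\le0)\le\delta/(2p^2)$ whenever
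$z_{rj}\ge\tau_r$. Excluding all these events costs at most a further $\delta/p$.

Now $\Lambda_{K_r}>hp\min(K_r,\nu)/\delta$ and $1\le A\le K_r$. So $k=K_r$ satisfies
\eqref{eq:scan}, and $\tilde K=K_r$. Step 3 then starts from $\hat a^{(K_r)}$, and its
projections keep $\tilde a_j$ between $\hat a_j^{(K_r)}$ and $a_{rj}$. The signs in question
are therefore correct. This includes the sign at the edge, so $\hat K_r=K_r$. \qed

\section{Proof of Theorem~\ref{thm:matrix}}\label{app:matrix}

Apply Theorem~\ref{thm:row} to every row, with $t=\log(2p^4)$. Properties 1 and 2 follow
since $\Omega_{jj}\le\kappa^2$. As $h\le2p$, we have $\tau_r\le2\psi_{n-K}(e^t)$. With
$\eta=\sqrt{t/(n-K)}\le1/8$, this gives
$\sinh\tau_r\le2e^{\eta^2}(e^{2\eta^2}-1)^{1/2}\le3\eta$. By \eqref{eq:signal},
$|L_{rj}|\ge3\kappa\eta$ implies $z_{rj}\ge\tau_r$, which proves Property 3. \qed

\section{A Reduction in Sample Size and Bandwidth}\label{app:shift}

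The \emph{Bayes error} of a prior on $\Sigma$ is the smallest probability, over all estimators,
of estimating the vector of bandwidths incorrectly. Let $\cB(n,p,K,z)$ be its supremum over
priors on $\cF(p,K,z)$. It is a lower bound for the worst-case error of every estimator.

We use two elementary facts. The Bayes error is unchanged by an invertible transformation of the
data. It changes by at most $\epsilon$ if the joint law of the bandwidths and the data changes
by $\epsilon$ in total variation. In particular, a prior that gives a class probability
$1-o(1)$ can be conditioned on that class at a cost of $o(1)$.

\begin{lemma}\label{lem:shift}
For all $n,p,K\ge1$ and $z\ge0$, $\ \cB(n+1,p+1,K+1,z)\ge\cB(n,p,K,z)$.
\end{lemma}

\begin{proof}
Draw $\Sigma$ from a prior on $\cF(p,K,z)$, and let $Y\sim N(0,\Sigma)$. The symbols $L$,
$K_r$, $\I_r$, $\omega_{rj}$ and $z_{rj}$ refer to $Y$. Draw independent standard normal
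parameters $b_1,\dots,b_p$. For $s>1$ and an independent $Z\sim N(0,1)$, define
\[
 X_0=Z,\qquad X_r=Y_r+s\,b_rX_{r-1},\quad r=1,\dots,p.
\]
Given $(\Sigma,b)$, the vector $X$ is Gaussian, so this defines a prior in dimension $p+1$.
We let $s\to\infty$ with everything else fixed.

\emph{Bandwidths and signals.} Fix $\Sigma$ and $b$, with all $b_r\ne0$. Substituting
$Y_j=X_j-sb_jX_{j-1}$ in \eqref{eq:model} shows that the factor of $X$ has entries
\[
 L^X_{rj}=L_{rj}-sb_{j+1}L_{r,j+1}\qquad(0\le j<r),
\]
where $L_{r0}=0$. Row $r\ge1$ of $X$ thus has bandwidth $K_r+1$. Its band is
$J=\{j_0,\dots,r-1\}$, with $j_0=r-K_r-1$.

Put $H=X_{j_0}/(s^{j_0}b_1\cdots b_{j_0})$, which tends to $Z$ in mean square. We have
$(H,Y_{\I_r})=TX_J$ for an invertible matrix $T$, and so
\[
 \Cov(X_J)^{-1}=T^T\Cov(H,Y_{\I_r})^{-1}T,\qquad
 \Cov(H,Y_{\I_r})\to\operatorname{diag}(1,\Sigma_{\I_r\I_r}).
\]
For $i\in\I_r$, the column of $T$ belonging to $X_{i-1}$ has the entry $-sb_i$ in the position
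of $Y_i$, and its other entries are bounded. Hence
$\omega^X_{r,i-1}\sim s^2b_i^2\omega_{ri}$. Also $L^X_{r,i-1}\sim-sb_iL_{ri}$, so
\eqref{eq:signal} gives $z^X_{r,i-1}\to z_{ri}>z$. The remaining column, that of $X_{r-1}$, is
bounded, while $|L^X_{r,r-1}|\to\infty$. So $z^X_{r,r-1}\to\infty$. By dominated convergence,
the new prior gives $\cF(p+1,K+1,z)$ probability tending to one.

\emph{The data.} Take $n+1$ observations, with columns $\bX_0=\bZ,\bX_1,\dots,\bX_p$.
Multiply all columns by an orthogonal matrix, a function of $\bZ$, that maps $\bZ$ to a
positive multiple of the first basis vector. The rotated $\bY$ still has independent
$N(0,\Sigma)$ rows and is independent of $(\bZ,b)$. Split each rotated column into its first
coordinate and the remaining $n$, writing $\bX_r=(x_r,\bX_r')$ and $\bY_r=(y_r,\bY_r')$. Then
$x_0=\norm\bZ$ and $\bX_0'=0$. Define the statistics
\[
 \tilde b_r=\frac{x_r}{s\,x_{r-1}},\qquad \tilde\bY_r=\bX_r'-s\,\tilde b_r\bX_{r-1}' .
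\]
Almost surely, $(\bZ,\tilde b,\tilde\bY)$ is in one-to-one correspondence with the data. We have
$x_r=s^r\tilde b_1\cdots\tilde b_rx_0$ and $\bX_r'/x_r=\sum_{i\le r}\tilde\bY_i/x_i$, and
therefore
\begin{equation}\label{eq:inverse}
 b_r=\tilde b_r-\frac{y_r}{s\,x_{r-1}},\qquad
 \bY_r'=\tilde\bY_r+y_r\sum_{1\le i<r}\frac{\tilde\bY_i}{x_i}.
\end{equation}
Condition on $(\Sigma,\bZ,y)$. The correction terms in \eqref{eq:inverse} involve only the
$(\tilde b_i,\tilde\bY_i)$ with $i<r$, so the map has unit Jacobian. The conditional density of
$(\tilde b,\tilde\bY)$ is thus the Gaussian density of $(b,\bY')$, evaluated at
\eqref{eq:inverse}. At every point with all $\tilde b_i\ne0$, the corrections tend to zero as
$s\to\infty$. By Scheff\'e's lemma and dominated convergence, the law of
$(\Sigma,\bZ,\tilde b,\tilde\bY)$ converges in total variation to that of
$(\Sigma,\bZ,b,\bY')$.

In this limit, $\bY'$ is a sample of size $n$ from $N(0,\Sigma)$ and $(\bZ,b)$ is independent
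noise. The bandwidths of $X$ and of $Y$ determine each other. So the Bayes error of the new
prior converges to that of the original one.
\end{proof}

\section{Two Families of Priors}\label{app:priors}

Suppose that, given some part of the data, the problem splits into $m$ independent parts. Suppose
also that each part requires a decision between two equally likely hypotheses, whose densities
satisfy $\int\min(f_0,f_1)\ge\gamma$. Then the conditional probability that all decisions are
correct is at most
\begin{equation}\label{eq:product}
 (1-\gamma/2)^m\le e^{-m\gamma/2}.
\end{equation}
In both constructions below, variables left over after forming the blocks are independent
standard normal.

\subsection{Independent pairs}

\begin{lemma}\label{lem:pairs}
There is an absolute constant $c>0$ such that, if $\nu\ge1$, $y>0$ and
$z<\psi_\nu(e^y)+\psi_{\nu+1}(e^y)$, then
\[
 \cB(\nu+1,p,1,z)\ge1-\exp\big(-c\lfloor p/2\rfloor e^{-y-\sqrt{2y}}\big).
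\]
Moreover, $\cB(1,p,1,z)\ge1-2^{-\lfloor p/2\rfloor}$ for every $z$.
\end{lemma}

\begin{proof}
Put $N=\nu+1$, $u=\psi_\nu(e^y)$, $v=\psi_N(e^y)$ and $z'=u+v$. Split the variables into
independent consecutive pairs $(e^{sg}U,e^{sg'}V)$. Here $g,g'$ are independent standard normal
parameters, and $U,V$ have unit variances. Their correlation is $0$, $\tanh z'$ or $-\tanh z'$,
with prior probabilities $1/2$, $1/4$ and $1/4$.

Represent each data column by its direction and by $s^{-1}$ times the logarithm of its norm. As
$s\to\infty$, the latter statistics become, in total variation, independent standard normal
noise. The joint law of the two directions in a pair is invariant under a common orthogonal
transformation. So their inner product $\tanh\hat z$ is sufficient.

Fisher's density for the sample correlation $\hat\rho$ of $N$ centered Gaussian pairs with
correlation $\rho$ is \citep{F15,H53}
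\[
 \frac{N-1}\pi(1-\rho^2)^{N/2}(1-\hat\rho^2)^{(N-3)/2}
 \int_0^\infty(\cosh w-\rho\hat\rho)^{-N}\,dw .
\]
When $\rho=\tanh\zeta$, the density of $\hat z$ is therefore
\[
 f_\zeta(x)=\frac\nu\pi\cosh x\int_0^\infty
 \big\{\cosh(\zeta-x)+(\cosh w-1)\cosh\zeta\cosh x\big\}^{-N}dw .
\]
For $\zeta=0$, the bounds $\cosh w\le e^{w^2/2}$ and $\nu\ge N/2$ give
$f_0(x)\ge c_0\sqrt N(\cosh x)^{-\nu}$, with $c_0=1/(2\pi e^2)$. For $\zeta=z'$, restrict the
integral to $w\le1/(\sqrt N\cosh x)$. There $\cosh w-1\le w^2$, and also
$\cosh z'\le2\cosh x\cosh(z'-x)$. The expression in braces is then at most
$(1+2/N)\cosh(z'-x)$, so $f_{z'}(x)\ge c_0\sqrt N\{\cosh(z'-x)\}^{-N}$.

Let $m\in\{\nu,N\}$, $a=\psi_m(e^y)$ and $|d|\le N^{-1/2}$. Since $(\log\cosh)''\le1$ and
$\tanh^2a\le2\log\cosh a$,
\[
 m\log\cosh(a+d)\le y+m|d|\tanh a+md^2/2\le y+\sqrt{2y}+1/2 .
\]
Thus $f_0$ and $f_{z'}$ are both at least $c_0\sqrt Ne^{-y-\sqrt{2y}-1/2}$ on
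$[u,u+N^{-1/2}]$. The first claim follows from \eqref{eq:product}, applied to $f_0$ and
$(f_{z'}+f_{-z'})/2$.

With one observation, use the same prior with any $z'>z$. The directions are now two signs,
which are uniform on $\{\pm1\}^2$ under both hypotheses. So \eqref{eq:product} holds with
$\gamma=1$.
\end{proof}

\subsection{Many candidate edges}

To make every entry of a band strong, we use a nearly polynomial Gaussian sequence. The
computation is the familiar one for kernel matrices in the flat limit \citep{BU21}.

\begin{lemma}\label{lem:flat}
For every $q\ge1$ and $\eta>0$ there is a positive definite $q\times q$ covariance matrix
$\Gamma$ with the following property. For every index set $S$ and distinct $j,l\in S$, the
squared partial correlation of variables $j$ and $l$ given the rest of $S$ exceeds $1-\eta$.
\end{lemma}

\begin{proof}
Let $X_j=\sum_{k=0}^{q-1}s^{-k}g_kj^k$, with independent standard normal $g_k$, and let $\Gamma$
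be the covariance of $(X_1,\dots,X_q)$. For $|S|=d$, let $V=(j^k)_{j\in S,\,0\le k<d}$ and
$D=\operatorname{diag}(1,s,\dots,s^{d-1})$. As $s\to\infty$, $DV^{-1}X_S$ tends to
$(g_0,\dots,g_{d-1})^T$ in mean square. Hence $s^{-2(d-1)}(\Gamma_{SS})^{-1}\to vv^T$, where
$v^T$ is the last row of $V^{-1}$. Its entries $v_j=\prod_{l\in S\setminus\{j\}}(j-l)^{-1}$ are
non-zero, so all the squared partial correlations tend to one.
\end{proof}

\begin{lemma}\label{lem:blocks}
Fix $\epsilon\in(0,1)$ and $\kappa>1$. Let $p\to\infty$, $1\le q\le p/2$ and
$n/\log p\to\infty$. Suppose that either $q=1$ or $n/\log^2p\to\infty$, and that
\[
 z\le(1-\epsilon)\{\sqrt{2\log(pq)}+\sqrt{2\log p}\}/\sqrt n .
\]
Then there are priors on $\cF(p,2q-1,z)$, and priors on $\cE_\kappa(p,2q-1,z)$, whose Bayes
error tends to one.
\end{lemma}

\begin{proof}
We may assume $\epsilon\le1/2$. Put
\[
 \alpha=1-\epsilon/2,\quad u=\alpha\sqrt{2\log(pq)},\quad v=\alpha\sqrt{2\log p},\quad
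 \beta=(u+v)/\sqrt n\to0 .
\]

\emph{The prior.} Use $\lfloor p/(2q)\rfloor$ independent blocks, each consisting of $q$
\emph{sources} $X_1,\dots,X_q$ followed by $q$ \emph{targets}. There are at least $p/4$ targets
in all. The sources have a fixed covariance $\Gamma$. Write $\Gamma^{-1}=T^TT$ with $T$ upper
triangular, so that $\xi=TX_{1:q}$ is standard normal, and put $\xi_0=0$. Each target has an
independent label $\theta_i$, equal to $0$ with probability $1/2$ and to each of $1,\dots,q$
with probability $1/(2q)$. For constants $c_i$ that do not depend on the labels, set
\[
 Y_i=\beta\xi_{\theta_i}+\varepsilon_i,\qquad
 X_{q+i}=Y_i+c_i(X_{q+1}+\dots+X_{q+i-1}),\qquad i=1,\dots,q .
\]
All bandwidths are at most $2q-1$. If $\theta_i=j\ge1$, the edge of row $q+i$ is $j$. If
$\theta_i=0$, its band contains no source. So the bandwidths determine the labels.

Let $N_*$ be the largest number of targets in one block that share a non-zero label. Then
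$\Prob(N_*\ge\ell)\le p\binom q\ell q^{-\ell}\le p/\ell!\to0$, and $N_*\le1$ if $q=1$. Since
$\beta^2=O(\log p/n)$, we have $\beta^2N_*=o(1)$ with prior probability tending to one. We check
membership in the classes on this event.

Let $\theta_i=j\ge1$ and $j\le l\le q$. Conditioning on the earlier targets is the same as
conditioning on $Y_1,\dots,Y_{i-1}$. Those with label less than $j$ are jointly independent of
$X_j,\dots,X_q$ and of the remaining ones. Let $N_k$ be the number with label $k$. Reading off the
coefficient of $X_l^2$ in the joint log-density gives
$\omega_{q+i,l}=\sum_{k\ge j}T_{kl}^2(1+\beta^2N_k)$. Therefore
\begin{equation}\label{eq:blocksignal}
 \sinh^2z_{q+i,l}\ge\frac{\beta^2}{1+\beta^2N_*}\cdot\frac{T_{jl}^2}{\sum_{k\ge j}T_{kl}^2}.
\end{equation}
The last ratio equals $1$ if $l=j$. If $l>j$, it is the squared partial correlation of $X_j$
and $X_l$ given the rest of $S=\{j,\dots,q\}$, because $(\Gamma_{SS})^{-1}=T_{SS}^TT_{SS}$.

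For the class $\cF$, take $\Gamma$ from Lemma~\ref{lem:flat} with $\eta=1/p$. All signals in the
source rows then exceed $z$ for large $p$. By \eqref{eq:blocksignal},
$z_{q+i,l}\ge(1-o(1))\beta>z$ for all sources $l$ in the band. It remains to treat the
entries that link two targets. The covariance of the band of row $q+i$ takes finitely many values
as the labels vary, and it does not involve $c_i$. By \eqref{eq:signal}, choosing
$c_2,c_3,\dots$ successively large makes all these signals exceed $z$.

For the class $\cE_\kappa$, take $\Gamma=I$ and $c_i=0$. The edge signals exceed $z$ by
\eqref{eq:blocksignal}, and the spectral norm of $L-I$ is at most $\beta\sqrt{N_*}\to0$.

\emph{The Bayes error.} The data are equivalent to the sample columns
$\boldsymbol\xi_j,\bY_i\in\mathbb R^n$. Since $\log p=o(n)$, with probability tending to one all
the $\boldsymbol\xi_j$ have norm $(1+o(1))\sqrt n$ and pairwise sample correlations $o(1)$,
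uniformly. Condition on such values. The targets, together with their labels, are then
independent. For one target, let $P_j=N(\beta\boldsymbol\xi_j,I_n)$ and
$\bar P=q^{-1}\sum_{j=1}^qP_j$. We bound the overlap $\gamma=\int\min(dP_0,d\bar P)$.

Let $F_j=\{\bY^T\boldsymbol\xi_j/\norm{\boldsymbol\xi_j}\ge u\}$. Then
$P_0(F_j)=e^{-u^2/2}p^{-o(1)}$. For $j\ne k$, adding the two defining inequalities gives
$P_0(F_j\cap F_k)\le e^{-(1-o(1))u^2}$. As $\alpha\ge3/4$ and $q\le p$, we have
$\log q\le4u^2/9$, and so $qP_0(F_j\cap F_k)=o(P_0(F_j))$. Bonferroni's inequality yields
\[
 P_0\Big(\bigcup_jF_j\Big)\ge q\,e^{-u^2/2}p^{-o(1)} .
\]
Put $\mu_j=\beta\norm{\boldsymbol\xi_j}=(1+o(1))(u+v)$. On $F_j$,
\[
 \frac{d\bar P}{dP_0}\ge\frac1q\,e^{\mu_ju-\mu_j^2/2}\ge\frac1q\,e^{(u^2-v^2)/2}p^{-o(1)} .
\]
Combining the last two displays,
\[
 \gamma\ge p^{-o(1)}\min\big(qe^{-u^2/2},\,e^{-v^2/2}\big)\ge p^{-\alpha^2-o(1)} .
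\]
By \eqref{eq:product} with $m\ge p/4$, the probability of finding all the labels tends to zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp} and Corollary~\ref{cor:n}}\label{app:sharp}

\emph{Upper bound.} The function $m\mapsto\log(pm)/m$ decreases on $[1,\infty)$. Hence
$\log\{p\min(k,n-k)\}/(n-k)$ is non-decreasing in $k$ and non-increasing in $n$, and the same is
true of $z^*(n,p,k)$. With $\delta=1/\log p$, put $\eta=\log(h/\delta)/\log p\to0$. By
\eqref{eq:psi}, every row with $1\le K_r\le K$ has
\[
 \tau_r\le(1+\eta)z^*(n,p,K_r)\le(1+\eta)z^*(n,p,K).
\]
Theorem~\ref{thm:row} and a union bound give (i), with error probability at most $4/\log p$ for
large $p$.

\emph{Lower bound for $n>K$.} Since $\cF\subset\cE$, it suffices to show that
$\cB(n,p,K,z)\to1$. Let $M=\min(K,\nu)$. It is enough to prove the claim along subsequences on
which $\log M/\log p$ converges.

Suppose the limit is zero. By \eqref{eq:psi}, for large $p$,
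\[
 z\le\psi_\nu\big((pM)^{1-\epsilon}\big)+\psi_{\nu+1}(p^{1-\epsilon})
 <\psi_\nu(e^y)+\psi_{\nu+1}(e^y),\qquad y=(1-\epsilon/2)\log p .
\]
Applying Lemma~\ref{lem:shift} $K-1$ times and then Lemma~\ref{lem:pairs}, with
$\lfloor(p-K+1)/2\rfloor\ge p/4$, we obtain
\[
 \cB(n,p,K,z)\ge\cB(\nu+1,p-K+1,1,z)\ge1-\exp(-p^{\epsilon/2-o(1)}).
\]

Suppose the limit is positive, and let $q=\lfloor M/\log p\rfloor$. Applying
Lemma~\ref{lem:shift} $K-2q+1$ times gives
\[
 \cB(n,p,K,z)\ge\cB(n',p',2q-1,z),\qquad n'=\nu+2q-1,\quad p'=p-K+2q-1 .
\]
Here $n'\sim\nu$, $p/2\le p'\le p$, $q\le p'/2$ and $n'/\log^2p'\to\infty$. Also
$z^*\sim\{\sqrt{2\log(p'q)}+\sqrt{2\log p'}\}/\sqrt{n'}$. Lemma~\ref{lem:blocks}, with
$\epsilon/2$ in place of $\epsilon$, shows that the right side tends to one.

\emph{Lower bound for $n\le K$.} By Lemmas~\ref{lem:shift} and~\ref{lem:pairs},
\[
 \cB(n,p,K,z)\ge\cB(n,p,n,z)\ge\cB(1,p-n+1,1,z)\ge1-2^{-p/4}.
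\]

\emph{The corollary.} Let $\nu\sim c\nu^*$ for a fixed $c>0$. If $z$ is fixed, then
$z^*\to2\arccosh[\{\cosh(z/2)\}^{1/c}]$. If $z\to0$, then $\nu$ is of order $z^{-2}\log p$, so
$\log(pM)\sim\log\{p\min(K,z^{-2})\}$ and $z^*/z\to c^{-1/2}$. In both cases the limit of
$z^*/z$ is less than one for $c>1$ and greater than one for $c<1$. The claim follows from the
theorem and the monotonicity of $z^*$ in $n$. \qed

\section{Proof of Theorem~\ref{thm:cond}}\label{app:cond}

\emph{Part 1.} The lower bound is Lemma~\ref{lem:blocks} with $q=1$, because
$\cE_\kappa(p,1,z)=\cF_\kappa(p,1,z)\subset\cF_\kappa(p,K,z)$.

For the upper bound we may take $z=(1+\epsilon)\sqrt{8\log p/n}$. All estimates below are uniform
over the class and over the rows. By \eqref{eq:signal} and \ref{A2}, $|L_{rj}|\ge z/\kappa$ for
$j\in\I_r$. Each row of $L$ has norm at most $\kappa$, so $K_r\le\kappa^4/z^2=o(n)$ and
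$\nu=n-K_r\sim n$.

We claim that $K_r-A+1\le\ell$, except with probability $\delta/p$. This is clear if
$K_r\le\ell$. Otherwise, let $S$ consist of the $\ell$ leftmost indices of $\I_r$, and put
$W=\sum_{j\in S}L_{rj}X_j$. Let $\tanh z_W$ be the absolute partial correlation of $X_r$ and $W$
given $X_{\I_r\setminus S}$, and let $\hat z_W$ be the sample version of $z_W$. By
\eqref{eq:model} and \ref{A2},
\[
 \sinh^2z_W=\Var(W\mid X_{\I_r\setminus S})\ge\kappa^{-2}\sum_{j\in S}L_{rj}^2
 \ge\ell z^2/\kappa^4 .
\]
Since $\ell\to\infty$ and $\log p=o(n)$, it follows that $z_W/\sqrt{\log p/n}\to\infty$. So for
large $p$,
\[
 z_W\ge\psi_\nu\big((2^\ell p^2/\delta)^2\big)+\psi_{\nu+\ell}(p/\delta).
\]
Lemma~\ref{lem:tail}(b), applied with $\nu+\ell$ pairs, gives
$(\cosh\hat z_W)^\nu>(2^\ell p^2/\delta)^2$, except with probability $\delta/p$. The regression on
$X_{\I_r\setminus S}$ and $W$ is nested in the regression on $X_{\I_r}$, and so
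\[
 \Lambda_{K_r-\ell+1}\cdots\Lambda_{K_r}\ge(R_{K_r-\ell}/R_{K_r})^{\nu/2}\ge(\cosh\hat z_W)^\nu .
\]
Thus $k=K_r-\ell+1$ satisfies \eqref{eq:anchor}, which proves the claim.

On this event the cutoff in \eqref{eq:scan} at $k=K_r$ is at most $hp\ell/\delta$. The proof of
Property 3 in Appendix~\ref{app:row} then applies with $\tau_r$ replaced by
\[
 \psi_\nu(hp\ell/\delta)+\psi_{\nu+1}(p/\delta)\sim\sqrt{8\log p/n},
\]
which is less than $z$ for large $p$. A union bound over the rows gives signed support recovery
with probability at least $1-5\delta$.

\emph{Part 2.} The stated quantity is asymptotic to $z^*(n,p,K)$, so the upper bound follows from
Theorem~\ref{thm:sharp}. For the lower bound, pass to a subsequence on which either
$n\le\log^3p$ or $n>\log^3p$ throughout. In the first case $\log K=o(\log p)$, and we apply
Lemma~\ref{lem:blocks} with $q=1$. In the second we apply it with $q=\lceil K/2\rceil$. In both
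cases $2q-1\le K$ and $\log(pq)\sim\log(pK)$, so the lemma applies with $\epsilon/2$ in place of
$\epsilon$. \qed

\end{document}
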